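\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rankin--Cohen brackets on canonical rings]{On Rankin--Cohen brackets and pluricanonical maps of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the Rankin--Cohen structures on the canonical ring of an $n$-fold $X$ of general type. Each comes from a holomorphic $(n-1)$-form, every such form occurs, and the structures with a given form are a torsor under $H^0(X,2K_X)$. For regular 3-folds we combine the first bracket with $H^2(\OO_X)$ to produce forms of degree $3a+3$ from one form of degree $a$. Under a transversality condition, this shows that $\varphi_{3a+3}$ does not factor through an automorphism which scales the 2-form nontrivially.
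\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X$ be a complex minimal $n$-fold of general type, $n\geq2$, with canonical ring $R=\bigoplus_m R_m$ and $m$-canonical map $\varphi_m$. Let $r_n$ be the least integer such that $\varphi_m$ is birational for all $m\ge r_n$ and all such $X$. It is finite by Hacon--McKernan \cite{HM} and Takayama \cite{Tak}, and Hacon--McKernan ask whether $r_3=27$. The following is known in dimension three.
\begin{itemize}
\item[$\diamond$] One has $27\le r_3\le57$. The upper bound is due to M.~Chen \cite{Chen}, after Chen--Chen \cite{CC}. The lower bound comes from $X_{46}\subset\bP(4,5,6,7,23)$, whose $\varphi_{26}$ is a double cover of a rational 3-fold.
\item[$\diamond$] If $p_g>0$, then $\varphi_m$ is birational for $m\ge14$, by Yu \cite{Yu}.
\item[$\diamond$] One has $K_X^3\geq 1/420$, by Bie--Du--Yu \cite{BDY1}. Equality holds only for the hypersurfaces $X_{46}$ and for two rigid 3-folds, Vega and Altair, each with a holomorphic 2-form \cite{BDY2}.
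\end{itemize}

In these recent works the hard cases are those with a holomorphic 2-form. Two operations on $R$ are attached to such a form: a bracket $R_a\times R_b\to R_{a+b+1}$ \cite[Section 5]{BDY1} and a polar square $R_a\to R_{2a+2}$, defined up to an ambiguity \cite[Proposition 3.5]{Yu}. Yu observes that his local formula looks like a second Rankin--Cohen bracket. We show that the whole Rankin--Cohen calculus exists on $R$, in every dimension.

Let $A$ be a graded commutative $\bC$-algebra with a derivation $D$ of degree $1$. For $f\in A_a$ and $g\in A_b$ put
\begin{equation}\label{rc}
[f,g]_k=\sum_{r=0}^k(-1)^r\binom{k+2a-1}{k-r}\binom{k+2b-1}{r}D^rf\cdot D^{k-r}g\in A_{a+b+k}.
\end{equation}
Following Zagier \cite{Zag}, a {\it Rankin--Cohen structure} on $R$ is the family of operations $[\ ,\ ]_k$ induced by a graded embedding of $R$ in such a domain $A$, with $R$ closed under all of them. Only the operations on $R$ are part of the structure. Degree $m$ corresponds to modular weight $2m$.

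\begin{thm}\label{main} Let $X$ be a minimal $n$-fold of general type and let $H$ be the space of holomorphic $(n-1)$-forms on a resolution of $X$.
\begin{itemize}
\item[(1)] For each Rankin--Cohen structure on $R$ there is a unique $\omega\in H$ such that
$$[t,s]_1=2m\,t^2\,d(s/t)\wedge\omega\qquad(s,t\in R_m,\ t\ne0).$$
\item[(2)] Every $\omega\in H$ occurs, and the structures with a given $\omega$ form a torsor under $R_2$.
\item[(3)] If $\omega\ne0$, the first bracket is not induced by a derivation of $R$ itself.
\end{itemize}
\end{thm}

For instance, Vega and Altair have $P_2=0$ and $\dim H=1$. So each of their canonical rings has a nontrivial Rankin--Cohen structure, unique up to scaling $\omega$.

\begin{cor}\label{ineq} If $P_a(X)>0$ with $a>0$, then $P_{k(a+1)}(X)\geq P_k(X)+\dim H$ for every $k\ge2$.
\end{cor}

The case $n=3$, $k=2$ is Yu's polar inequality.

Our second theorem concerns the phenomenon behind the number $27$, namely a pluricanonical map which factors through an automorphism. Let $n=3$ and let $Z=\operatorname{Proj}R$ be the canonical model. A 2-form $\omega$ corresponds to a vector field with values in $K_Z$. A subvariety of $Z$ is {\it $\omega$-invariant} if this field is tangent to it; see \S\ref{inv} for the precise definition.

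\begin{thm}\label{cubic} Let $X$ be a minimal 3-fold of general type with $q(X)=0$. Let $0\ne\omega\in H$ and $0\neq s\in R_a$, $a>0$. Assume that the divisor of $s$ on $Z$ is reduced and contains no $\omega$-invariant curve or surface. Let $\sigma$ be an automorphism of $Z$ with $\sigma^*s=\varepsilon s$ and $\sigma^*\omega=\zeta\omega$, where $\zeta\ne1$. Then $\varphi_m\circ\sigma\ne\varphi_m$ for every
\begin{equation}\label{degrees}
m=3a+3+ia+j(a+1),\qquad i,j\in\bZ_{\geq0}.
\end{equation}
\end{thm}

\begin{cor}\label{double} Let $X,\omega,s$ be as in Theorem \ref{cubic}, with $P_a(X)=1$. For $m$ as in \eqref{degrees}, the map $\varphi_m$ is not of degree $2$ onto a rational 3-fold. This applies to all $m\ge27$ when $a\le4$, and to $m=27$ when $a=6$ or $8$.
\end{cor}

No basket or volume estimate enters the proof. The new forms are built from a class in $H^2(\OO_X)$ and the first two derivatives of $s$.

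These results fall short of the question of Hacon--McKernan, and they do not lower the bound $r_3\le57$. Theorem \ref{cubic} leaves open divisors which are nonreduced or contain invariant subvarieties, automorphisms which fix $\omega$, and maps which do not factor through an automorphism.

Lemma \ref{zag} is Zagier's construction. The cocycle in Proposition \ref{exist} is the Schwarzian obstruction to a projective structure along the leaves of a foliation, as studied by Deroin--Guillot \cite{DG}. The first polar of a section and the order computation in \S\ref{pineq} follow \cite{Yu,BDY1}.
\medskip

We use the following symbols:
\begin{itemize}
\item[$\diamond$] $X^\circ$ is the smooth locus of $X$, and $\pi:W\to X$ is a resolution;
\item[$\diamond$] $\bF=\bigoplus_{m\in\bZ}\bF_m$ is the ring of rational pluricanonical forms, so $\bF_0=\bC(X)$;
\item[$\diamond$] $E$ is the Euler derivation of a graded ring, $Ef=mf$ for $f$ of degree $m$.
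\end{itemize}

\section{\bf Preliminaries}

\subsection{Convention} Minimal varieties are projective and $\mathbb Q$-factorial with terminal singularities. In particular the singular locus of $X$ has codimension at least $3$. By \cite[Theorem 1.4]{GKKP}, a holomorphic form on the smooth locus of $X$ or of $Z$ extends to a resolution. Thus $H$ may be computed on $W$, on $X^\circ$, or on the smooth locus of $Z$.

The ring $\bF$ is obtained from $R$ by inverting all nonzero homogeneous elements. If $0\ne s\in R_a$ with $a>0$, then $f^a/s^m\in\bF_0$ for $f\in\bF_m$. Hence a derivation of $\bF$ is determined by its restriction to $\bF_0$ and its value on $s$. Two derivations of degree $1$ which agree on $\bF_0$ differ by $\psi E$ with $\psi\in\bF_1$.

\subsection{Some standard results}

\begin{lem}\label{van} Let $Y$ be $X$ or $Z$. Each sheaf $\OO_Y(mK_Y)$ is Cohen--Macaulay. One has $H^i(Y,mK_Y)=0$ for $i>0$, $m\ge2$, and for $i<n$, $m<0$. Moreover $H^1(X^\circ,2K_X)=0$.
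\end{lem}
\begin{proof} The first assertion is \cite[Corollary 5.25]{KM}. The second is Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM} together with Serre duality \cite[Theorem 5.71]{KM}. Since $\OO_X(2K_X)$ has depth at least $3$ along the singular locus, $H^1(X^\circ,2K_X)=H^1(X,2K_X)=0$.
\end{proof}

\begin{lem}[cf.\ \cite{Zag}]\label{zag} Let $B$ be a graded commutative algebra, $\partial$ a derivation of $B$ of degree $1$, and $\Phi\in B_2$. Adjoin a variable $\phi$ of degree $1$, and define a derivation $D$ of $B[\phi]$ by
$$Df=\partial f+2\phi Ef\quad(f\in B),\qquad D\phi=\phi^2+\Phi .$$
Then $B$ is closed under the brackets \eqref{rc}. For $f\in B_a$ and $g\in B_b$ one has
\begin{align}
[f,g]_1={}&2af\partial g-2bg\partial f,\label{b1}\\
[f,g]_2={}&a(2a+1)f\partial^2g-(2a+1)(2b+1)\partial f\,\partial g+b(2b+1)g\partial^2f\notag\\
&+4ab(a+b+1)\Phi fg.\label{b2}
\end{align}
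\end{lem}
\begin{proof} Put $L=d/d\phi$. The derivations $LD-DL$ and $2E$ agree on $B$ and on $\phi$, so they are equal. Induction on $r$ gives
$$LD^rf=r(2a+r-1)D^{r-1}f.$$
The term $D^rf\cdot D^{k-1-r}g$ arises in $L[f,g]_k$ from two consecutive terms of \eqref{rc}. The two contributions cancel, because
\begin{align*}
(k-r)\tbinom{k+2a-1}{k-r}&=(2a+r)\tbinom{k+2a-1}{k-r-1},\\
(r+1)\tbinom{k+2b-1}{r+1}&=(k+2b-1-r)\tbinom{k+2b-1}{r}.
\end{align*}
So $[f,g]_k\in\ker L=B$, and we may compute it by setting $\phi=0$. This substitution sends $Df$ to $\partial f$ and $D^2f$ to $\partial^2f+2a\Phi f$, which gives both formulas.
\end{proof}

\section{\bf Proof of the main theorems}

\subsection{Construction of the brackets}

\begin{prop}\label{exist} For every $\omega\in H$ there is a Rankin--Cohen structure on $R$ whose derivation satisfies $Df=df\wedge\omega$ for $f\in\bF_0$.
\end{prop}
\begin{proof} Cover $X^\circ$ by finitely many nonempty affine open sets $U_i$, $i\ge0$, on which $K_X$ has a generator $\nu_i$. Put $B_i=\bigoplus_{m\in\bZ}H^0(U_i,mK_X)\subset\bF$. The rule
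$$\partial_i(f\nu_i^m)=(df\wedge\omega)\,\nu_i^m\qquad(f\in\bF_0)$$
defines a derivation of $\bF$ of degree $1$ which preserves $B_i$. One has $\partial_j-\partial_i=2\phi_{ij}E$, where
$$\phi_{ij}=-\tfrac12\,d\log(\nu_j/\nu_i)\wedge\omega\in H^0(U_i\cap U_j,K_X)$$
is a cocycle.

Put $A=\bF[\phi]$, $L=d/d\phi$ and $\phi_i=\phi+\phi_{i0}$, so that $\phi_i=\phi_j+\phi_{ij}$. Define a derivation $D_i$ of $A$ by $D_i=\partial_i+2\phi_iE$ on $\bF$ and $D_i\phi_i=\phi_i^2$. All the $D_i$ agree on $\bF$. Hence $D_j-D_i=S_{ij}L$, and evaluation on $\phi_i$ gives
$$S_{ij}=\phi_j^2+\partial_j\phi_{ij}+2\phi_j\phi_{ij}-(\phi_j+\phi_{ij})^2=\partial_j\phi_{ij}-\phi_{ij}^2 .$$
Thus $(S_{ij})$ is a cocycle with values in $\OO(2K_X)$. By Lemma \ref{van} we can write $S_{ij}=\Phi_i-\Phi_j$ with $\Phi_i\in H^0(U_i,2K_X)$. Then
$$D=D_i+\Phi_iL$$
does not depend on $i$.

On $B_i[\phi_i]$ this is the derivation of Lemma \ref{zag} for the triple $(B_i,\partial_i,\Phi_i)$. So the brackets of two elements of $R$ lie in every $B_i$, hence in $R$.
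\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof} (1) Let a structure be given by $R\subset A$ and $D$. After localizing $A$, we may assume $\bF\subset A$. Fix $0\ne u\in R_a$ with $a>0$, and put
$$\phi=\frac{Du}{2au},\qquad\partial=D-2\phi E,\qquad\Phi=D\phi-\phi^2 .$$
For homogeneous $f\in R$, direct calculation gives
$$\partial f=\frac{[u,f]_1}{2au},\qquad\Phi=\frac{[u,u]_2}{4a^2(2a+1)u^2}.$$
So $\partial$ preserves $\bF$, it kills $u$, and $\Phi\in\bF_2$. The given brackets are therefore those of Lemma \ref{zag} for $(\bF,\partial,\Phi)$.

The restriction of $\partial$ to $\bF_0$ is a derivation with values in rational $n$-forms. It equals $f\mapsto df\wedge\omega$ for a unique rational $(n-1)$-form $\omega$, and \eqref{b1} becomes the formula in (1). Choose $m$ with $mK_Z$ very ample. At a smooth point of $Z$ where $t\in R_m$ does not vanish, the differentials $d(s/t)$, $s\in R_m$, span the cotangent space. Each $d(s/t)\wedge\omega=[t,s]_1/(2mt^2)$ is regular there. Hence $\omega$ is determined by the first bracket and is regular on the smooth locus of $Z$. So $\omega\in H$.

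(2) Existence is Proposition \ref{exist}. Consider two structures with the same $\omega$, and use the same $u$ for both. Their derivations $\partial$ agree on $\bF_0$ and kill $u$, so they coincide. Thus the structures differ only by a change $\Phi\mapsto\Phi+\Psi$ with $\Psi\in\bF_2$. By \eqref{b2}, $\Psi t^2\in R$ for all homogeneous $t\in R$ of positive degree. Taking $t$ in a base point free system shows that $\Psi\in R_2$.

Conversely, for $\Psi\in R_2$ we may replace every $\Phi_i$ by $\Phi_i+\Psi$ in Proposition \ref{exist}. By \eqref{b2} this changes $\Phi$ by $\Psi$, and distinct $\Psi$ give distinct second brackets.

(3) Suppose a derivation $\partial$ of $R$ induces the first bracket. Then $\partial f=df\wedge\omega$ on $\bF_0$. Choose $m$ with $mK_Z$ very ample and a general $s\in R_m$. Its divisor on $X$ is Cartier and pulls back to a smooth divisor $S\subset W$. Since $X$ is terminal, $\Theta=\partial s/s$ lies in $H^0(W,K_W+S)$.

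For another general $t\in R_m$ one has
$$\Theta=d\log(s/t)\wedge\omega+\partial t/t,$$
so the residue of $\Theta$ along $S$ is $\omega|_S$. The form $\bar\omega$ is closed, so Stokes' theorem for $\Theta\wedge\bar\omega$ gives $\int_S\omega\wedge\bar\omega=0$. Hence $\omega|_S=0$. As $S$ varies, its tangent spaces include a general hyperplane at a general point of $W$. Therefore $\omega=0$.
\end{proof}

\subsection{Proof of Corollary \ref{ineq}}\label{pineq}
\begin{proof} The cocycle $(S_{ij})$ is quadratic in $\omega$. Using a linear right inverse to the \v Cech differential, we may take the $\Phi_i$ quadratic in $\omega$ as well. Fix $0\ne s\in R_a$ and put
$$Q_2=[s,s]_2,\qquad Q_{k+1}=[s,Q_k]_1.$$
Then $Q_k:H\to R_{k(a+1)}$ is a homogeneous polynomial map of degree $k$.

Let $\omega\neq0$. Write $K_W$ as an ample plus an effective $\mathbb Q$-divisor. This shows that $K_W$ pairs positively with the semipositive form $i^{(n-1)^2}\omega\wedge\bar\omega$. So $\omega$ restricts nontrivially to some component $T$ of the divisor of $s$ on $W$. Such a $T$ is not uniruled. Exceptional divisors over a terminal variety are uniruled, so $T$ is a divisor on $X$.

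Let $x$ be a uniformizer along $T$ and let $\mu\geq1$ be the order of $s$. If $U_i$ meets $T$, then $\partial_ix=dx\wedge\omega$ is a unit at the generic point of $T$. By \eqref{b2}, the term of order $2(\mu-1)$ in $Q_2$ is a unit times
$$2a\mu(\mu-1)-(2a+1)\mu^2=-\mu(2a+\mu)\ne0 .$$
Suppose $Q_k$ has order $k(\mu-1)$. By \eqref{b1}, the term of order $(k+1)(\mu-1)$ in $Q_{k+1}$ is a unit times
$$ak(\mu-1)-k(a+1)\mu=-k(a+\mu)\ne0.$$
So $Q_k(\omega)$ has order exactly $k(\mu-1)$ for all $k\ge2$, and it does not lie in $s^kR_k$.

Thus the homogeneous map $H\to R_{k(a+1)}/s^kR_k$ vanishes only at the origin. Its target has dimension at least $\dim H$.
\end{proof}

\subsection{General setting for 3-folds}\label{inv}

From now on $n=3$ and $q(X)=0$. Let $U$ be the complement of the vertex in $\operatorname{Spec}R$. It is Cohen--Macaulay by Lemma \ref{van}, and
$$H^i(U,\OO_U)=\bigoplus_{m\in\bZ}H^i(Z,mK_Z).$$
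Subscripts on cohomology groups denote degrees. Since $H^2(Z,K_Z)$ is dual to $H^1(Z,\OO_Z)=0$, Lemma \ref{van} gives
\begin{equation}\label{cohU}
H^1(\OO_U)_m=0\quad(m\ne1),\qquad H^2(\OO_U)_m=0\quad(m\ne0).
\end{equation}

For $0\ne t\in R_b$ with $b>0$, the rule $\partial_tf=[t,f]_1/(2bt)$ defines a derivation of $R[1/t]$ of degree $1$. For a second such element $t'\in R_{b'}$ one has
\begin{equation}\label{change}
\partial_{t'}=\partial_t+\psi E,\qquad\psi=-\frac{[t,t']_1}{2bb'tt'}\in R[1/tt'].
\end{equation}
A subvariety of $Z$ with homogeneous prime ideal $I$ is {\it $\omega$-invariant} if $I[1/t]$ is stable under $\partial_t$ for some such $t\notin I$. By \eqref{change} it is then stable for every such $t$.

Keep the hypotheses of Theorem \ref{cubic}, and let $S=\{s=0\}\subset U$. The sequence given by multiplication by $s$ and \eqref{cohU} yield
\begin{equation}\label{cohS}
H^1(\OO_S)_m=0\qquad(m\ne1,\,a).
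\end{equation}

By \eqref{change}, the elements $\partial_ts$ glue to a section $p\in H^0(\OO_S)_{a+1}$. At the generic point of a component of $S$, the element $s$ is a uniformizer. That component is not invariant, so $p$ is a unit there. As $S$ is Cohen--Macaulay, $p$ is a nonzerodivisor. Hence
$$C=\{p=0\}\subset S$$
is Cohen--Macaulay, and its components are cones over curves in the divisor of $s$. Again by \eqref{change}, the elements $\partial_t^2s$ glue to a section $p_2\in H^0(\OO_C)_{a+2}$.

The automorphism $\sigma$ has finite order, because $Z$ is of general type. So eigenvectors lift along equivariant surjections. One has $\sigma^*\partial_tf=\zeta\,\partial_{\sigma^*t}\,\sigma^*f$. Thus $p$ and $p_2$ are eigenvectors, possibly zero in the case of $p_2$, with eigenvalues $\varepsilon\zeta$ and $\varepsilon\zeta^2$.

\begin{lem}\label{ghost} There is a nonzero $g\in H^0(\OO_C)_{2a+1}$ with eigenvalue $\varepsilon^2$.
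\end{lem}
\begin{proof} Multiplication by $p$ on $\OO_S$ and by $s$ on $\OO_U$ give connecting maps
$$H^0(\OO_C)_{2a+1}\longrightarrow H^1(\OO_S)_a\longrightarrow H^2(\OO_U)_0=H^2(W,\OO_W).$$
They are surjective, since $H^1(\OO_S)_{2a+1}=0$ and $H^2(\OO_U)_a=0$. They divide eigenvalues by $\varepsilon\zeta$ and by $\varepsilon$, respectively. The class of $\bar\omega$ is nonzero and has eigenvalue $\bar\zeta=\zeta^{-1}$. It lifts to an eigenvector $g$ with eigenvalue $\varepsilon\zeta\cdot\varepsilon\cdot\zeta^{-1}=\varepsilon^2$.
\end{proof}

\subsection{The cubic covariant}

\begin{prop}\label{cov} There is a nonzero $w\in H^0(\OO_S)_{3a+3}$ with eigenvalue $\varepsilon^3\zeta^2$.
\end{prop}
\begin{proof} Take $g$ as in Lemma \ref{ghost}.
\medskip

{\bf Case 1.} Assume $p_2g\ne0$. This element of $H^0(\OO_C)_{3a+3}$ has eigenvalue $\varepsilon^3\zeta^2$. It lifts to $S$, because $H^1(\OO_S)_{2a+2}=0$ by \eqref{cohS}.
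\medskip

{\bf Case 2.} Assume $p_2g=0$. Let $\mathcal H=\mathcal H^2_C(\OO_U)$ be the local cohomology sheaf. On $\{t\ne0\}$ the scheme $C$ is cut out by the regular sequence $s,\partial_ts$. So the map
$$\iota:\OO_C\to\mathcal H,\qquad x\mapsto\left[\frac{x}{s\cdot\partial_ts}\right]$$
identifies $\OO_C$ with the subsheaf of $\mathcal H$ killed by the ideal of $C$. It does not depend on $t$, because changing $t$ alters $\partial_ts$ by a multiple of $s$. It lowers degrees by $2a+1$ and divides eigenvalues by $\varepsilon^2\zeta$.

Put $c=\iota(g)$. It has degree $0$ and eigenvalue $\zeta^{-1}$. The derivations $\partial_t$ act on $\mathcal H$, and $Ec=0$. By \eqref{change}, the local sections $\partial_tc$ glue to a global section $c'$ of degree $1$ with $\sigma^*c'=c'$.

Differentiating the equations $sc=0$ and $(\partial_ts)c=0$ gives
$$sc'=-(\partial_ts)c=0,\qquad(\partial_ts)c'=-(\partial_t^2s)c=-\iota(p_2g)=0 .$$
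Hence $c'=\iota(g')$, where $g'\in H^0(\OO_C)_{2a+2}$ has eigenvalue $\varepsilon^2\zeta$.

Suppose $c'=0$. Choose $t$ such that $c\ne0$ on $\{t\ne0\}$. The annihilator of $c$ in $R[1/t]$ is then a proper homogeneous ideal stable under $\partial_t$. In characteristic zero its minimal primes are stable too \cite[Theorem 1]{Sei}. They are associated primes of $\OO_C$, and $C$ has no embedded components. So they define $\omega$-invariant curves in the divisor of $s$, contrary to the hypothesis.

Thus $g'\ne0$. Since $H^1(\OO_S)_{a+1}=0$, it lifts to an eigenvector $\tilde g\in H^0(\OO_S)_{2a+2}$. The element $w=p\tilde g$ is nonzero because $p$ is a nonzerodivisor. Its eigenvalue is $\varepsilon^3\zeta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}
\begin{proof} Put $l=(j+3)(a+1)$. The sections $p^{j+3}$ and $p^jw$ in $H^0(\OO_S)_l$ are nonzero eigenvectors, and the ratio of their eigenvalues is $\zeta$. They lift to eigenvectors in $R_l$, since $H^1(\OO_U)_{l-a}=0$. Multiplying by $s^i$ gives two eigenvectors in $R_m$ with different eigenvalues. Their ratio is a rational function on the image of $\varphi_m$ which is not fixed by $\sigma$.
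\end{proof}

\subsection{Proof of Corollary \ref{double}}
\begin{proof} Suppose $\varphi_m$ has degree $2$ onto a rational 3-fold. The covering involution acts on $R$, hence on $Z$. It preserves the line $R_a$. A rational 3-fold has no holomorphic 2-forms, so the involution acts on $H$ by $-1$. This contradicts Theorem \ref{cubic} with $\zeta=-1$.

Every integer at least $a(a-1)$ has the form $ia+j(a+1)$ with $i,j\ge0$, and $3a+3+a(a-1)\le27$ for $a\le4$. Finally, $27=3a+3+a$ for $a=6$, and $27=3a+3$ for $a=8$.
\end{proof}

\begin{rem} The degree $3a+3$ is visible on Vega, where $a=4$. By \cite[Section 2.3]{BDY2}, its canonical ring has an involution which is trivial in degrees below $15$ and has both eigenvalues in degree $15$. We have not checked whether its first divisor contains an invariant curve.
\end{rem}

\subsection{Open question} Does Theorem \ref{cubic} remain true when the divisor of $s$ is nonreduced or contains $\omega$-invariant curves or surfaces?

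\end{document}
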